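# A Short Proof of the Coding Theorem for Strategic Communication with Side Information at the Decoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Treust and Tomala determined the smallest long-run distortion that an encoder can guarantee over a noisy channel when the decoder has side information, minimizes its own distortion, and breaks ties against the encoder. Their proof tracks the posterior beliefs generated by a Wyner-Ziv code. We give a short, self-contained proof of the same theorem in which these beliefs are never estimated. We write the encoder's distortion as a multiple of the decoder's distortion minus a third distortion. The first term is bounded above by exhibiting one good decoder. The second is bounded below by revealing the codeword to the decoder. One random codebook yields both bounds, without typical sequences, binning, or any perturbation to remove ties.

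## I. Introduction

Why should a decoder that pursues its own objective behave as the encoder intends? A classical achievability proof needs only one good decoding rule. In strategic communication, the encoder announces its code and the decoder then chooses the rule, so the guarantee must hold for every best reply. Le Treust and Tomala [1] showed that the optimal guarantee still has a single-letter expression. In this note, we derive their theorem from two one-sided estimates of a classical kind.

### A. Scenario and contributions

The source and the side information are i.i.d., the channel is memoryless, and the two devices have arbitrary distortion functions $d_{\mathsf e}$ and $d_{\mathsf d}$. We prove the main theorem of [1] in full, including the worst-case tie-breaking, the converse at every block-length, and the cardinality bound.

To our knowledge, the only existing proof is the one in [1]. Its achievability part perturbs the target distribution so that the relevant replies are unique, and then concatenates a Wyner-Ziv code with a channel code. An entropy computation, conditioned on the absence of errors, bounds the average divergence between actual and target beliefs. Two applications of Markov's inequality turn this into a statement about most stages, which is finally converted into a bound on distortion. Three of these steps rely on lemmas from [2].

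Our proof differs in three respects.

1. **Beliefs are not estimated.** The decoder's optimality is used once, to compare its best reply with one explicit rule.
2. **Ties are not removed.** A finite penalty coefficient handles them, directly at the target distribution.
3. **There is one codebook and one coding lemma.** The lemma is proved in a few lines by Jensen's inequality. No coding theorem is assumed.

### B. Related literature

The game is a block version of the Bayesian persuasion problem of Kamenica and Gentzkow [3]. The case without side information was solved in [2], also by controlling beliefs. When $d_{\mathsf e}=d_{\mathsf d}$, the theorem reduces to results of Wyner and Ziv [4] and Merhav and Shamai [5].

The tools we use are known. The likelihood encoder, and its analysis through an idealized distribution, come from the work of Cuff and coauthors. Song, Cuff and Poor [6] apply them to the Wyner-Ziv problem, and Schieler and Cuff [7] use them to bound the distortion of an optimizing eavesdropper. The first half of our Lemma 1 is the soft-covering lemma of Wyner [8] and Han and Verdú [9]. The second half is Shannon's random coding theorem. We prove both halves with the Jensen argument of Yassaee, Aref and Gohari [10], see also Hou and Kramer [11]. The idea of avoiding binning by decoding jointly from the channel output and the side information is due to Tuncel [12], see also [13].

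Exact penalization of the follower's optimality gap is standard in linear bilevel programming [14], [15]. Related gap arguments are used for persuading an approximately optimal receiver [16]. Our contribution is to combine this penalty with soft covering so that the analysis of beliefs becomes unnecessary. The converse follows the argument of [1], and is included in a condensed form for completeness.

Sec. II recalls the model. Sec. III states the theorem and outlines the argument. The complete proofs are in App. A and B.

## II. Strategic communication problem

### A. Coding strategies and distortion functions

The alphabets $\mathcal U,\mathcal Z,\mathcal X,\mathcal Y,\mathcal V$ are finite. The pairs $(U_t,Z_t)$ of source and side information symbols are i.i.d. with law $\mathcal P_{UZ}$. The channel $\mathcal T_{Y|X}$ is memoryless, with capacity $C=\max_{\mathcal P_X}I(X;Y)$. Logarithms are in base $2$. Conditional laws and decision rules are defined arbitrarily on events of probability zero.

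**Definition II.1 (Strategies).** An encoding strategy is a map $\sigma:\mathcal U^n\to\Delta(\mathcal X^n)$, and a decoding strategy is a map $\tau:\mathcal Y^n\times\mathcal Z^n\to\Delta(\mathcal V^n)$. Together they generate the law

$$
\mathcal P^{\otimes n}(u^n)\,\sigma(x^n|u^n)\,\mathcal P^{\otimes n}(z^n|u^n)\,\mathcal T^{\otimes n}(y^n|x^n)\,\tau(v^n|y^n,z^n).\tag{1}
$$

**Definition II.2 (Long-run distortion).** For any function $g:\mathcal U\times\mathcal Z\times\mathcal V\to\mathbb R$, let $\|g\|=\max|g|$ and

$$
g^n(\sigma,\tau)=\mathbb E_{\sigma,\tau}\Big[\frac1n\sum_{t=1}^n g(U_t,Z_t,V_t)\Big].\tag{2}
$$

The distortions $d_{\mathsf e}$ of the encoder and $d_{\mathsf d}$ of the decoder are two such functions.

### B. Strategic communication scenario

The encoder commits to $\sigma$. The decoder, knowing $\sigma$, chooses $\tau$.

**Definition II.3 (Best replies and guarantee).** Let $\mathsf{BR}_{\mathsf d}(\sigma)=\operatorname{argmin}_\tau d^n_{\mathsf d}(\sigma,\tau)$. The encoder's guarantee at block-length $n$ is

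$$
D^n_{\mathsf e}=\inf_\sigma\ \max_{\tau\in\mathsf{BR}_{\mathsf d}(\sigma)}d^n_{\mathsf e}(\sigma,\tau).\tag{3}
$$

## III. Characterization

### A. Single-letter problem with an information constraint

An *auxiliary variable* is a finite-valued $W$ whose joint law with $(U,Z)$ has the form $\mathcal Q_{UZW}=\mathcal P_{UZ}\mathcal Q_{W|U}$. The size of its alphabet is unrestricted unless stated otherwise.

**Definition III.1 (Single-letter value).** Let $\mathbb Q_2(W)$ be the set of rules $\mathcal Q_{V|WZ}$ that minimize $\mathbb E[d_{\mathsf d}(U,Z,V)]$. Define

$$
\Phi(W)=\max_{\mathcal Q_{V|WZ}\in\mathbb Q_2(W)}\mathbb E\big[d_{\mathsf e}(U,Z,V)\big],\tag{4}
$$

$$
D^\star_{\mathsf e}=\inf\Big\{\Phi(W):\ I(U;W|Z)\le C,\ \ |\mathcal W|=\min\big(|\mathcal U|+1,|\mathcal V|^{|\mathcal Z|}\big)\Big\}.\tag{5}
$$

We use two expressions for $\Phi$. Write $\bar g(w,z,v)=\mathbb E[g(U,z,v)\mid W=w,Z=z]$. The optimization in (4) separates over the pairs $(w,z)$. So, among the minimizers of $\bar d_{\mathsf d}(w,z,\cdot)$, choose a symbol $f(w,z)$ that maximizes $\bar d_{\mathsf e}(w,z,\cdot)$. Then

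$$
\Phi(W)=\mathbb E\big[d_{\mathsf e}(U,Z,f(W,Z))\big].\tag{6}
$$

Next, let $\Psi_{\mathsf e}(p)$ be the value of (4) when $W$ is constant and $(U,Z)$ has law $p\,\mathcal P_{Z|U}$. Given $W=w$, the pair $(U,Z)$ has law $p_w\mathcal P_{Z|U}$, where $p_w=\mathcal Q_{U|W}(\cdot|w)$. Hence

$$
\Phi(W)=\sum_w\mathcal Q(w)\,\Psi_{\mathsf e}(p_w).\tag{7}
$$

### B. Main result

**Theorem III.2 (Le Treust and Tomala [1]).**

$$
\forall\varepsilon>0,\ \exists\bar n,\ \forall n\ge\bar n,\qquad D^n_{\mathsf e}\le D^\star_{\mathsf e}+\varepsilon,\tag{8}
$$

$$
\forall n\ge1,\qquad D^n_{\mathsf e}\ge D^\star_{\mathsf e}.\tag{9}
$$

### C. Sketch of proof of Theorem III.2

*Achievability.* Fix $W$ with $I(U;W|Z)<C$. For a large enough constant $\lambda$, the rule $f$ minimizes both $d_{\mathsf d}$ and the distortion $\ell=\lambda d_{\mathsf d}-d_{\mathsf e}$. We then use the identity

$$
d_{\mathsf e}=\lambda d_{\mathsf d}-\ell.\tag{10}
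$$

With our code, the decoder is able to recover a codeword $W^n$ and apply $f$. A best reply therefore does about as well as $f$ for $d_{\mathsf d}$. On the other hand, the decoder learns essentially nothing about $U^n$ beyond $(W^n,Z^n)$, so no rule does noticeably better than $f$ for $\ell$. By (10), no best reply is noticeably worse than $f$ for $d_{\mathsf e}$.

*Converse.* The decoder's information at a uniformly chosen stage defines an auxiliary variable that satisfies the information constraint.

## Appendix A. Achievability proof of Theorem III.2

### A. Zero capacity

Suppose $C=0$. Every $W$ allowed in (5) is independent of $U$ given $Z$. Thus $\bar d_{\mathsf d}$ and $\bar d_{\mathsf e}$ do not depend on $w$, and $D^\star_{\mathsf e}=\Psi_{\mathsf e}(\mathcal P_U)$. If $\sigma$ is constant, the law of $U_t$ given $(Y^n,Z^n)$ is $\mathcal P_{U|Z}(\cdot|Z_t)$ at every stage. The worst best reply then yields exactly $\Psi_{\mathsf e}(\mathcal P_U)$, which proves (8).

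### B. Strictly positive capacity

**Proposition A.1 (Strict information constraint).** *If an auxiliary variable $W$ satisfies $I(U;W|Z)<C$, then $\limsup_n D^n_{\mathsf e}\le\Phi(W)$.*

This implies (8) when $C>0$. Indeed, take any $W$ allowed in (5). Let $W_\theta$ be obtained by replacing $W$ with a new erasure symbol, independently and with probability $\theta\in(0,1)$. Then

$$
I(U;W_\theta|Z)=(1-\theta)I(U;W|Z)<C,\qquad \Phi(W_\theta)=(1-\theta)\Phi(W)+\theta\,\Psi_{\mathsf e}(\mathcal P_U),
$$

where the second identity is (7). Apply Proposition A.1 to $W_\theta$, let $\theta\to0$, and take the infimum over $W$.

### C. A coding lemma

Let $(A_t,B_t)_{t\le n}$ be i.i.d. copies of a finite-valued pair $(A,B)$. Let $R>0$ and $N=\lceil2^{nR}\rceil$. Independently of these sequences and of one another, draw $N$ *decoys* distributed as $A^n$ and a uniform index $J\in\{1,\dots,N\}$. Overwrite the $J$-th decoy with $A^n$, and call the resulting list $K=(A^n(1),\dots,A^n(N))$.

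**Lemma 1 (Planted codeword).** *As $n\to\infty$:*

1. *If $R>I(A;B)$, then $\|\mathbb P_{KB^n}-\mathbb P_K\mathbb P_{B^n}\|_1\to0$.*
2. *If $R<I(A;B)$, there is a function $\hat J$ of $(K,B^n)$ such that $\mathbb P(\hat J\ne J)\to0$.*

*Proof.* Define the following functions of $(K,B^n)$:

$$
L_j=\prod_{t=1}^n\frac{\mathbb P_{B|A}(B_t|A_t(j))}{\mathbb P_B(B_t)},\qquad S=\sum_{j=1}^NL_j.
$$

By construction, $\mathbb P(j,k,b^n)=\mathbb P(k)\mathbb P(b^n)L_j/N$. Therefore

$$
\mathbb P(k,b^n)=\mathbb P(k)\mathbb P(b^n)\,\frac SN,\qquad\mathbb P(j|k,b^n)=\frac{L_j}S.\tag{11}
$$

The variable $L=L_J$ is a function of $(A^n,B^n)$, and is almost surely positive. By the law of large numbers, $\frac1n\log L\to I(A;B)$ in probability. Given $(J,A^n,B^n)$, each $L_j$ with $j\ne J$ has mean $1$, so

$$
\mathbb E[S\mid J,A^n,B^n]\le L+N.\tag{12}
$$

In case 1, $L/N\to0$ in probability. By (11), and by Jensen's inequality for $s\mapsto s^{-1/2}$ together with (12),

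$$
\rho:=\sum_{k,b^n}\sqrt{\mathbb P(k,b^n)\,\mathbb P(k)\mathbb P(b^n)}=\mathbb E\sqrt{\frac NS}\ \ge\ \mathbb E\sqrt{\frac N{L+N}}\ \longrightarrow\ 1.
$$

The Cauchy-Schwarz inequality, applied to $|p-q|=|\sqrt p-\sqrt q|(\sqrt p+\sqrt q)$, bounds the $L^1$ distance by $2\sqrt{1-\rho^2}$, which tends to $0$.

In case 2, $N/L\to0$ in probability. Let $\hat J$ maximize $L_j$. By (11), and by Jensen's inequality for $s\mapsto1/s$ together with (12),

$$
\mathbb P(\hat J=J)=\mathbb E\,\frac{\max_jL_j}S\ \ge\ \mathbb E\,\frac LS\ \ge\ \mathbb E\,\frac L{L+N}\ \longrightarrow\ 1.\qquad\blacksquare
$$

### D. Proof of Proposition A.1

*Penalty.* Let $f$ be as in (6). There is $\lambda\ge0$ such that, for all $v$ and all $(w,z)$ of positive probability,

$$
\bar d_{\mathsf e}(w,z,v)-\bar d_{\mathsf e}(w,z,f(w,z))\le\lambda\big[\bar d_{\mathsf d}(w,z,v)-\bar d_{\mathsf d}(w,z,f(w,z))\big].
$$

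Indeed, the bracket is nonnegative. When it is zero, the left side is nonpositive by the choice of $f$. The remaining cases are finite in number, so a large $\lambda$ covers them all. With $\ell=\lambda d_{\mathsf d}-d_{\mathsf e}$, the inequality reads

$$
\bar\ell(w,z,v)\ge\bar\ell(w,z,f(w,z)).\tag{13}
$$

*Code.* Let $(X,Y)$ be an input-output pair of the channel with $I(X;Y)=C$, independent of $(U,Z,W)$. Since $I(U;W|Z)=I(U;W)-I(W;Z)<C$, we can choose $R$ with

$$
I(W,X;U)=I(U;W)<R<I(W;Z)+C=I(W,X;Z,Y).
$$

Consider the following *ideal experiment*, whose probability and expectation are denoted by $\mathbb P$ and $\mathbb E$. Draw $n$ i.i.d. copies of $(U,Z,W,X,Y)$, and plant $A^n=(W^n,X^n)$ in a list $K$ as in Lemma 1. Apply the lemma to this list twice, first with $B=U$ and then with $B=(Z,Y)$. We obtain a function $\hat J$ of $(K,Z^n,Y^n)$ and

$$
\alpha_n:=\|\mathbb P_{KU^n}-\mathbb P_K\mathbb P_{U^n}\|_1\to0,\qquad\beta_n:=\mathbb P(\hat J\ne J)\to0.\tag{14}
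$$

For each list $k=(w^n(j),x^n(j))_{j\le N}$, define the encoding strategy

$$
\sigma_k(x^n|u^n)=\mathbb P(X^n=x^n\mid K=k,\,U^n=u^n).
$$

*Comparison with the game.* Take any family of decoding strategies $(\tau_k)_k$. In the ideal experiment, draw $V^n$ from $\tau_K(\cdot|Y^n,Z^n)$. Given $(U^n,W^n,X^n,K)$, the pair $(Z^n,Y^n)$ has law $\mathcal P^{\otimes n}(z^n|U^n)\mathcal T^{\otimes n}(y^n|X^n)$. Thus $(K,U^n,X^n,Z^n,Y^n,V^n)$ has law

$$
\mathbb P(k,u^n)\,\sigma_k(x^n|u^n)\,\mathcal P^{\otimes n}(z^n|u^n)\,\mathcal T^{\otimes n}(y^n|x^n)\,\tau_k(v^n|y^n,z^n).
$$

Replacing the first factor by $\mathbb P(k)\mathcal P^{\otimes n}(u^n)$ changes this law by $\alpha_n$ in $L^1$. The result is $\mathbb P(k)$ times the law (1) generated by $(\sigma_k,\tau_k)$. Hence, for every $g$,

$$
\Big|\sum_k\mathbb P(k)\,g^n(\sigma_k,\tau_k)-\mathbb E\Big[\frac1n\sum_{t=1}^ng(U_t,Z_t,V_t)\Big]\Big|\le\alpha_n\|g\|.\tag{15}
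$$

*One decoder does well for $d_{\mathsf d}$.* Let $\hat\tau_k$ compute $\hat J$ and return $V_t=f(w_t(\hat J),Z_t)$. In the ideal experiment, $V_t=f(W_t,Z_t)$ whenever $\hat J=J$. By (15),

$$
\sum_k\mathbb P(k)\,d^n_{\mathsf d}(\sigma_k,\hat\tau_k)\le\mathbb E\big[d_{\mathsf d}(U,Z,f(W,Z))\big]+(\alpha_n+2\beta_n)\|d_{\mathsf d}\|.\tag{16}
$$

*No decoder does better than $f$ for $\ell$.* Let $(\tau_k)_k$ be arbitrary. In the ideal experiment, $V^n$ is a function of $(W^n,Z^n)$ and of a collection of variables that is independent of $(U^n,Z^n,W^n)$. This collection consists of $X^n$, $Y^n$, $J$, the decoys, and the decoder's own randomness. So the law of $U_t$ given $(W^n,Z^n,V^n)$ is exactly $\mathcal Q_{U|WZ}(\cdot|W_t,Z_t)$. By (13),

$$
\mathbb E[\ell(U_t,Z_t,V_t)]=\mathbb E[\bar\ell(W_t,Z_t,V_t)]\ge\mathbb E[\ell(U,Z,f(W,Z))].
$$

Together with (15), this gives

$$
\sum_k\mathbb P(k)\,\ell^n(\sigma_k,\tau_k)\ge\mathbb E\big[\ell(U,Z,f(W,Z))\big]-\alpha_n\|\ell\|.\tag{17}
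$$

*Conclusion.* For each $k$, let $\tau_k$ maximize $d^n_{\mathsf e}(\sigma_k,\cdot)$ over $\mathsf{BR}_{\mathsf d}(\sigma_k)$. Put $\varepsilon_n=\lambda(\alpha_n+2\beta_n)\|d_{\mathsf d}\|+\alpha_n\|\ell\|$. Then

$$
D^n_{\mathsf e}\le\sum_k\mathbb P(k)\big[\lambda\,d^n_{\mathsf d}(\sigma_k,\tau_k)-\ell^n(\sigma_k,\tau_k)\big]\tag{18}
$$

$$
\le\sum_k\mathbb P(k)\big[\lambda\,d^n_{\mathsf d}(\sigma_k,\hat\tau_k)-\ell^n(\sigma_k,\tau_k)\big]\tag{19}
$$

$$
\le\mathbb E\big[(\lambda d_{\mathsf d}-\ell)(U,Z,f(W,Z))\big]+\varepsilon_n=\Phi(W)+\varepsilon_n.\tag{20}
$$

Inequality (18) holds because each bracket equals $d^n_{\mathsf e}(\sigma_k,\tau_k)$, which is at least $D^n_{\mathsf e}$ by (3). In particular, the devices need no common randomness.

Inequality (19) holds because $\tau_k$ is a best reply and $\lambda\ge0$.

Line (20) follows from (16), (17) and (6).

Since $\lambda$ does not depend on $n$, (14) gives $\varepsilon_n\to0$. This proves Proposition A.1, and with it (8). $\blacksquare$

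**Remark A.2 (Approximate best replies).** The decoder's optimality enters only in (19). If the decoder may use any strategy within $\delta$ of its optimal distortion, the same argument gives the guarantee $\Phi(W)+\varepsilon_n+\lambda\delta$.

## Appendix B. Converse proof of Theorem III.2

### A. Reduction to a single letter

Fix $n$ and $\sigma$. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set

$$
(U,Z)=(U_T,Z_T),\qquad W=\big(T,Y^n,(Z_t)_{t\ne T}\big).
$$

The pair $(U,Z)$ has law $\mathcal P_{UZ}$. Given $U_t$, the symbol $Z_t$ is independent of $Y^n$ and the other side information symbols taken together. So $W$ is an auxiliary variable.

Knowing $(W,Z)$ is the same as knowing $(T,Y^n,Z^n)$. Each $\tau$ therefore defines a rule $\mathcal Q_{V|WZ}$, through $V=V_T$, with the same two expected distortions. Conversely, every rule arises in this way, by drawing the symbols $V_t$ independently given $(Y^n,Z^n)$. It follows that

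$$
\max_{\tau\in\mathsf{BR}_{\mathsf d}(\sigma)}d^n_{\mathsf e}(\sigma,\tau)=\Phi(W).\tag{21}
$$

Moreover,

$$
nI(U;W|Z)=H(U^n|Z^n)-\sum_{t=1}^nH(U_t|Y^n,Z^n)\le I(U^n;Y^n|Z^n)\le I(X^n;Y^n)\le nC.\tag{22}
$$

The equality uses the i.i.d. property of the source. The three inequalities follow, in order, from subadditivity of entropy, the Markov chain $(U^n,Z^n)-X^n-Y^n$, and the memoryless property of the channel.

By (21) and (22), the bound (9) is a consequence of the next lemma.

### B. Cardinality bound

**Lemma 2 (Small alphabet).** *For every auxiliary variable $W$, there is an auxiliary variable $W'$ with at most $\min(|\mathcal U|+1,|\mathcal V|^{|\mathcal Z|})$ values such that $I(U;W'|Z)\le I(U;W|Z)$ and $\Phi(W')\le\Phi(W)$.*

*Proof.* Let $f$ be as in (6), and set $W_1=f(W,\cdot)\in\mathcal V^{\mathcal Z}$. This is a function of $W$, so it is an auxiliary variable and $I(U;W_1|Z)\le I(U;W|Z)$. The rules based on $(W_1,Z)$ form a subset of the rules based on $(W,Z)$. This subset contains the best reply $f(W,Z)=W_1(Z)$. Hence every best reply for $W_1$ is a best reply for $W$, and $\Phi(W_1)\le\Phi(W)$.

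Now let $w$ range over the support of $W_1$. Let $p_w$ be the law of $U$ given $W_1=w$, and let $h_w=H(U|Z,W_1=w)$. Consider the weights $\mu_w\ge0$ such that

$$
\sum_w\mu_wp_w=\mathcal P_U,\qquad\sum_w\mu_wh_w=H(U|Z,W_1).
$$

The first condition forces $\sum_w\mu_w=1$. These weights thus form a bounded polytope, which contains the law of $W_1$ and is defined by $|\mathcal U|+1$ linear equations. The linear function $\sum_w\mu_w\Psi_{\mathsf e}(p_w)$ attains its minimum at a vertex $\mu$, and a vertex has at most $|\mathcal U|+1$ nonzero coordinates.

Give $(U,Z,W')$ the law $\mu_wp_w(u)\mathcal P(z|u)$. Then $W'$ is an auxiliary variable that meets both cardinality bounds. It satisfies $I(U;W'|Z)=I(U;W_1|Z)$, and (7) gives $\Phi(W')\le\Phi(W_1)$. $\blacksquare$

This establishes (9) and completes the proof of Theorem III.2.
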